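\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fq}{\mathbb F_q}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\Pd}{P_\diamond}
\DeclareMathOperator{\lb}{lb}
\DeclareMathOperator{\ub}{ub}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\rk}{rk}

\title{Short proofs of the evidence for and against Higman's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pak and Soffer gave evidence on both sides of Higman's conjecture that the
unitriangular group $U_n(q)$ has a polynomial number of conjugacy classes.
We give short, computer-free proofs of their negative results: a pattern
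subgroup of $U_{13}(q)$ has a non-polynomial class number, and it embeds into
$U_{59}(q)$. We also lower $59$ to $45$. Their positive result, a computer
verification for $n\le16$, is recovered only in part: we prove it by hand for
$n\le11$.
\end{abstract}

\maketitle

\section{Introduction}

Write $U_n(q)$ for the group of upper unitriangular $n\times n$ matrices
over $\fq$, and $k(G)$ for the class number of a finite group $G$. The
following problem goes back to~\cite{H}.

\begin{conj}[Higman]\label{conj:higman}
For fixed $n$, the function $q\mapsto k(U_n(q))$ is a polynomial.
\end{conj}

Vera-L\'opez and Arregi~\cite{VA} checked this by computer for $n\le13$, and
Evseev~\cite{Ev} refined their count by character degree. Pak and
Soffer~\cite{PS} reached $n\le16$, again by computer, and found that the
coefficients in $q-1$ are nonnegative. Their method is a recursion over the
\emph{pattern groups} $U_P$ attached to posets $P$. They also showed that a
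pattern group with a non-polynomial class number occurs in the recursion for
$U_{59}(q)$.

This paper looks for proofs of these results that a reader can check without a
machine. On the positive side we obtain the following.

\begin{thm}\label{thm:eleven}
For $n\le11$, we have $k(U_n(q))\in\mathbb N[q-1]$.
\end{thm}

\emph{This falls short of the first theorem of~\cite{PS}: we have no proof for
$12\le n\le16$.} Nor do we reprove their computer result on all posets with at
most nine elements; our argument covers all posets with at most six. What we
gain is that a one-page induction replaces the computation for $n\le11$.

The negative results are proved in full. Halasi and P\'alfy~\cite{HP} were the
first to find pattern groups with non-polynomial class numbers. Pak and Soffer
modified their construction to obtain a $13$-element poset $\Pd$, and computed
its class number. We isolate the one non-polynomial term and leave the others
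unevaluated.

\begin{thm}\label{thm:nonpoly}
There is a polynomial $f$ with integer coefficients such that
\[
k(U_{\Pd}(q))\,=\,f(q)+\delta(q)\,(q-1)^{12}(q+1)^6,
\]
where $\delta(q)=2$ for odd $q$ and $\delta(q)=1$ for even $q$. In particular,
$U_{13}(q)$ has a pattern subgroup whose class number is not a polynomial
in~$q$.
\end{thm}

The last theorem concerns \emph{strong embedding}, a combinatorial relation
which forces one class number to appear in the recursive expansion of another
(Definition~\ref{def:cut}).

\begin{thm}\label{thm:embed}
\emph{(a)} Every poset $P$ strongly embeds into a chain with
$|P|^2-2|\rel(P)|$ elements, where $\rel(P)$ is the set of its strict
relations.

\emph{(b)} The poset $\Pd$ strongly embeds into the chain with $N$ elements
for every $N\ge45$.
\end{thm}

Part~(a) is the universality theorem of~\cite[\S5.1]{PS}. For $\Pd$, that paper
obtains a strong embedding with $N=97$, and an embedding in a weaker sense with
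$N=59$. Part~(b) improves both. The original proofs use three auxiliary
embedding lemmas, nested inductions and repeated passage to the dual poset.
Here both parts come from one explicit construction, applied to two lists of
words.

Section~\ref{sec:defs} fixes notation, and Section~\ref{sec:pattern} derives
the recursion. Theorem~\ref{thm:eleven} is proved in Section~\ref{sec:tools}.
Theorems~\ref{thm:nonpoly} and~\ref{thm:embed} are proved in
Section~\ref{sec:embedding}, which is independent of Section~\ref{sec:tools}.
Section~\ref{sec:final} discusses the sources of the arguments and their limits.

\section{Definitions and notation}\label{sec:defs}

Throughout, $t=q-1$ and $[n]=\{1,\dots,n\}$. Posets are finite, and $\prec$
denotes the strict order. We put
\[
\lb(x)=\{y: y\prec x\},\qquad \ub(x)=\{y: x\prec y\}.
\]
The dual of $P$ is $P^*$, the subposet induced on $P\setminus\{m\}$ is $P-m$,
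and the $n$-element chain is $\C^n$. The empty set counts as a chain and as an
antichain.

Let $\U_P$ be the $\fq$-span of the matrix units $e_{xy}$ with $x\prec y$. The
\emph{pattern group} of $P$ is $U_P=1+\U_P$, and we write $k(P)=k(U_P)$. Thus
$k(\C^n)=k(U_n(q))$. Taking inverse transposes shows that $k(P)=k(P^*)$. Every
nilpotent algebra spanned by matrix units has the form $\U_Q$: closure under
products makes the relation transitive, and nilpotency makes it irreflexive.

\begin{defn}\label{def:cut}
Let $m$ be a maximal element of $Q$ and let $a\prec m$. The \emph{cut} at
$(m,a)$ deletes all relations $a\prec x$ with $x\prec m$, and then deletes $m$.
A poset $P$ \emph{strongly embeds} into $Q$ if some sequence of cuts turns $Q$
into a poset isomorphic to $P$.
\end{defn}

The result of a cut is again a poset, denoted $\mathcal D(Q,m,\{a\})-m$
in~\cite{PS}. Definition~\ref{def:cut} is their definition of strong embedding.

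\section{Pattern groups and little groups}\label{sec:pattern}

The only outside result we use is the method of little groups
\cite[\S8.2, Proposition~25]{Se}. If $G=V\rtimes H$ is finite and $V$ is
abelian, then
\begin{equation}\label{eq:little}
k(G)\,=\,\sum_\lambda k(H_\lambda),
\end{equation}
where $\lambda$ runs over representatives of the $H$-orbits on the irreducible
characters of $V$, and $H_\lambda$ is the stabilizer of $\lambda$.

Fix a maximal element $m$ of $P$. For an antichain $A\subseteq\lb(m)$, let
\[
J_A\,=\,\Bigl\{X\in\U_{P-m}\ :\ \sum_{a\in A}X_{ay}=0\ \text{ for all }y\prec m\Bigr\}.
\]

\begin{lem}\label{lem:rec}
Each $J_A$ is an algebra, and
\begin{equation}\label{eq:rec}
k(P)\,=\,\sum_{A}t^{|A|}\,k(1+J_A),
\end{equation}
where the sum is over the antichains in $\lb(m)$.
\end{lem}

\begin{proof}
We have $U_P=V\rtimes H$, where $V$ is the abelian group of elements supported
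in column $m$ (apart from the diagonal), and $H=U_{P-m}$. Fixing a nontrivial
additive character of $\fq$ identifies the characters of $V$ with row vectors
$\lambda$ indexed by $\lb(m)$. The action is
\[
(\lambda h)_y=\lambda_y+\sum_{x\prec y}\lambda_xh_{xy}.
\]
It preserves the set $A$ of minimal elements of the support of $\lambda$, and
the entries of $\lambda$ on $A$. Any other $y$ in the support lies above some
$a\in A$, and a suitable $1+c\,e_{ay}$ clears the entry at $y$ without changing
the rest. So every orbit contains exactly one vector supported on an antichain.

There are $t^{|A|}$ vectors with support $A$. Diagonal matrices conjugate their
stabilizers to that of the indicator vector $1_A$, which is $1+J_A$. Now
\eqref{eq:little} gives~\eqref{eq:rec}. Finally, $J_A$ is a subspace and
$1+J_A$ is a group, so $J_A$ is closed under products.
\end{proof}

For $A=\{a\}$, the algebra $J_A$ is the pattern algebra of the cut at $(m,a)$.
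Hence, if $P$ strongly embeds into $Q$, then $t^{|Q|-|P|}k(P)$ is a summand in
an iterated expansion of $k(Q)$ by~\eqref{eq:rec}.

\begin{rmk}\label{rmk:compare}
Formula~\eqref{eq:rec} agrees term by term with the recursion of~\cite{PS}.
Their term $k(P,m,A)$ counts the co-adjoint orbits of $V\rtimes(1+J_A)$ on the
functionals on $\U_P$ that restrict to $1_A$ on column $m$. Identify these
functionals with $\U_{P-m}^*$. The element of $V$ with column $v$ acts by adding
$X\mapsto 1_AXv$, and the added functionals make up the annihilator of $J_A$.
So $k(P,m,A)$ is the number of orbits of $1+J_A$ on $J_A^*$. A linear map fixes
equally many vectors in a space and in its dual, so by Burnside's lemma this
number is $k(1+J_A)$. Their weaker notion of \emph{embedding} allows any step
from $Q$ to a poset $Q'$ with $k(Q')=k(Q,m,A)$. Every cut is therefore such a
step.
\end{rmk}

\section{Combinatorial tools}\label{sec:tools}

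\subsection{Regular antichains}
To iterate~\eqref{eq:rec}, we need $1+J_A$ to be isomorphic to a pattern group.
Fix $m$ and $A$ as above. For $z\notin A\cup\{m\}$, put
\[
S_z=\{a\in A: a\prec z\},\qquad K_z=\{a\in A: z\not\prec a\}.
\]
Call $z$ a \emph{join} if $z\prec m$ and $|S_z|\ge2$.

\begin{defn}
The antichain $A$ is \emph{regular} if it has no joins, or if both of the
following hold:
\begin{enumerate}
\item[(R1)] all joins $y$ have the same set $S_y$;
\item[(R2)] the sets $S_z$ with $z\not\prec m$, together with all the sets
$K_z$, are totally ordered by inclusion.
\end{enumerate}
\end{defn}

Since $A$ is an antichain, each $z$ has $S_z=\varnothing$ or $K_z=A$. So each
$z$ contributes to (R2) at most one set other than $\varnothing$ and $A$, and a
join contributes none. Note also that (R1) is automatic when $|A|=2$.

\begin{lem}\label{lem:regular}
If $A$ is regular, then $k(1+J_A)=k(Q_A)$ for a poset $Q_A$ independent of $q$.
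It is obtained from $P-m$ by deleting, for each $y\prec m$ with
$S_y\neq\varnothing$, one relation $a\prec y$ with $a\in S_y$.
\end{lem}

\begin{proof}
Let $(e_a)$ be the standard basis of $\fq^A$, and write $\langle S\rangle$ for
the span of the $e_a$ with $a\in S$. A matrix in $J_A$ has zero $A\times A$
block. Its entries with both indices outside $A$ are restricted only by the
pattern of $P$. The remaining conditions are, for $z\notin A\cup\{m\}$:
\begin{itemize}
\item the $A$-part of row $z$ annihilates $\langle K_z\rangle$;
\item the $A$-part of column $z$ lies in $\langle S_z\rangle$, and has
coordinate sum zero if $z\prec m$.
\end{itemize}
Without joins, these conditions just set some entries to zero, and the claim
follows.

Otherwise, let $S$ be the common set in (R1). Order $A$ so that the sets in
(R2) are initial segments, and let $s$ be the first element of $S$. Change basis
by replacing $e_a$ with $e_a-e_s$ for each $a\in S\setminus\{s\}$. The change is
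triangular, so the span of an initial segment is still spanned by the basis
vectors with the same indices. The sum-zero part of $\langle S\rangle$ is
spanned by the new vectors indexed by $S\setminus\{s\}$. Hence $J_A$ is
conjugate to an algebra spanned by matrix units. Its poset is $P-m$ with the
relation $s\prec y$ deleted for each join $y$, and the relation $a\prec y$
deleted whenever $y\prec m$ and $S_y=\{a\}$.
\end{proof}

\subsection{Light posets}
A \emph{stem} of $P$ is a chain $F\subseteq P$ which is closed downwards. Call
$P$ \emph{light} if it has a stem $F$ with
\begin{equation}\label{eq:light}
|F|+2\,|P\setminus F|\,\le\,11.
\end{equation}
The chains $\C^n$ with $n\le11$ are light. So is every poset with at most six
elements, since a minimal element is a stem. Theorem~\ref{thm:eleven} is thus a
special case of the next result.

\begin{thm}\label{thm:light}
If $P$ is light, then $k(P)\in\mathbb N[t]$.
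\end{thm}

\begin{proof}
The empty poset has $k(P)=1$. Otherwise take a nonempty stem $F$
satisfying~\eqref{eq:light}, and put $R=P\setminus F$ and $r=|R|\le5$. We use
induction on $|P|$, and for fixed $|P|$ on $r$. Choose a maximal element $m$
with $F\subseteq\lb(m)\cup\{m\}$.

Suppose that an antichain $A\subseteq\lb(m)$ is regular. We claim that
$F'=F\setminus(A\cup\{m\})$ is a stem of $Q_A$. It is still a chain, since only
relations starting in $A$ were deleted. The set $A\cap F$ has at most one
element $c$. If $c\prec y\in F'$, then $y\prec m$ and $S_y=\{c\}$, so the
relation $c\prec y$ was deleted. This proves the claim.

In passing from $(P,F)$ to $(Q_A,F')$, the element $m$ disappears and at most
one element moves out of the stem. The left side of~\eqref{eq:light} drops by
at least $1$ for the first change and rises by at most $1$ for the second. So
$Q_A$ is light. If every $A$ is regular, we are done by~\eqref{eq:rec} and
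induction.

We may therefore assume that some $A$ is not regular. It has a join $y$. No
element of $F$ is a join, so $y,m\in R$. Also, $A$ contains some $a\in R$. The
elements $z\in F\setminus A$ lie below $m$, and their sets $K_z$ are nested. So
$A$ would be regular if $R\setminus A$ were $\{y,m\}$. Hence $R\setminus A$ has
a third element $w$, and $r\ge4$.

\smallskip
\emph{Case $r=4$.} Here $|F|\le3$, $R=\{a,w,y,m\}$, and $A=\{a,c\}$ with
$c\in F$. Since (R2) fails, both $\{a\}$ and $\{c\}$ occur in it. No
$z\in F\setminus A$ has $K_z=\{c\}$, as that would give $c\prec z\prec a$. So
$\{c\}$ is contributed by $w$, in one of two ways.
\begin{itemize}
\item $K_w=\{c\}$. Then $w\prec a\prec y\prec m$, so $R$ is a stem of $P^*$
with at most three elements outside it. This stem satisfies~\eqref{eq:light},
and the induction on $r$ applies to $P^*$.
\item $w\not\prec m$ and $S_w=\{c\}$. Then $w$ is incomparable with $a$, $y$
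and $m$. So $w$ is maximal, and $\lb(w)\subseteq F$ is a chain.
Apply~\eqref{eq:rec} at $w$ instead of $m$. All antichains are now regular, and
the resulting posets are light because they have at most six elements.
\end{itemize}

\emph{Case $r=5$.} Here $|P|=6$. Suppose first that $m$ is the only maximal
element above $y$. Let $z$ be maximal in $(\{y\}\cup\ub(y))\setminus\{m\}$.
Then $\ub(z)=\{m\}$, so $\{z,m\}$ is a stem of $P^*$ with four elements outside
it. The induction on $r$ applies to $P^*$.

Suppose instead that a second maximal element $m'$ lies above $y$. If $|A|=3$,
then $P=A\cup\{y,m,m'\}$, so $y$ is the only join and only $m'$ can contribute
to (R2). If $|A|=2$, then $S_{m'}=A$, and only the one element outside
$A\cup\{y,m,m'\}$ can contribute. Either way $A$ is regular, a contradiction.
\end{proof}

\section{Embedding}\label{sec:embedding}

\subsection{Embedding by words}
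A chain at the top of a poset can be used up in a run of cuts. The effect of
the whole run is easy to describe.

\begin{lem}\label{lem:word}
Let $T$ be a chain in $Q$ and let $I\subseteq Q\setminus T$. Suppose that for
every $\tau\in T$ we have
\[
\ub(\tau)\subseteq T\qquad\text{and}\qquad\lb(\tau)\setminus T=I.
\]
Let $w$ be a word of $|T|$ distinct letters from $I$. Then there is a sequence
of cuts which removes $T$ and, among the remaining elements, deletes exactly the
relations $a\prec x$ such that $a$ occurs in $w$, $x\in I$, and $x$ does not
occur before $a$ in $w$.
\end{lem}

\begin{proof}
Cut at $(m,a)$, where $m$ is the top of $T$ and $a$ is the first letter of $w$.
This deletes the relations $a\prec x$ with $x\in I\cup T$. The hypotheses now
hold for $T\setminus\{m\}$, $I\setminus\{a\}$ and the rest of the word. Repeat.
\end{proof}

A \emph{probe} on $[n]$ is a pair $(j,w)$, where $j\in[n]$ and $w$ is a possibly
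empty word of distinct letters from $[j]$. It \emph{separates} a pair $(a,x)$
with $a<x\le j$ if $a$ occurs in $w$ and $x$ does not occur before $a$.

\begin{prop}\label{prop:probes}
Let $(j_0,w_0),\dots,(j_s,w_s)$ be probes on $[n]$, with $j_0=n$. The pairs
$a<x$ separated by none of them form a partial order on $[n]$. It strongly
embeds into the chain of size
\[
N\,=\,n+|w_0|+2\bigl(|w_1|+\dots+|w_s|\bigr).
\]
\end{prop}

\begin{proof}
We may assume that $j_1\le\dots\le j_s$. Start with the chain $[n]$. For
$1\le i\le s$, insert a block $T_i$ of $|w_i|$ new elements above $j_i$ and below
the next element of $[n]$, keeping $T_1,\dots,T_s$ in this order. Above all of
this put a block $T_0$ of size $|w_0|$, and at the very top a block $T$ of size
$|w_1|+\dots+|w_s|$. The result is $\C^N$.

Apply Lemma~\ref{lem:word} to $T$, with the word that lists $T_1$ from the top
down, then $T_2$ from the top down, and so on up to $T_s$. Afterwards, an
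element of one of these blocks lies below only the higher elements of its own
block. No other relation has changed.

Each $T_i$ with $0\le i\le s$ now satisfies the hypotheses of the lemma with
$I=[j_i]$. Apply the lemma to these blocks in turn, using the words $w_i$. The
$i$th application removes $T_i$ and deletes the pairs separated by $(j_i,w_i)$.
It does not disturb the other blocks. What remains is the stated order.
\end{proof}

Now label a poset $P$ by $[n]$ along a linear extension. Call a probe $(j,w)$
\emph{compatible} with $P$ if it separates no relation of $P$. This means that
each letter $a$ of $w$ is preceded by all $x\le j$ with $a\prec x$.

\begin{proof}[Proof of Theorem~\ref{thm:embed}(a)]
Let $w_0$ be empty. For $j\in[n]$, let $w_j$ list the elements $a<j$ with
$a\not\prec j$, in decreasing order. If $a$ is listed and $a\prec x\le j$, then
$x\ne j$ and $x\not\prec j$, so $x$ is listed earlier. Thus the probe $(j,w_j)$
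is compatible with $P$. It separates $(a,j)$ for every listed $a$. Therefore
Proposition~\ref{prop:probes} produces exactly $P$, with
\[
N=n+2\Bigl(\tbinom n2-|\rel(P)|\Bigr)=n^2-2|\rel(P)|.\qedhere
\]
\end{proof}

\subsection{Consequences for $U_n$}
The poset $\Pd$ of~\cite[\S5.2]{PS} consists of the four vertices, six edges and
three $4$-cycles of the complete graph on $\{1,2,3,4\}$, ordered by inclusion.
We name the cycles by the edges they omit:
\[
\alpha\text{ omits }14,\,23;\qquad
\beta\text{ omits }13,\,24;\qquad
\gamma\text{ omits }12,\,34.
\]
Each edge lies above two vertices and below two cycles.

\begin{proof}[Proof of Theorem~\ref{thm:nonpoly}]
Write $U_{\Pd}=V\rtimes H$, where $V$ is given by the entries in the columns
$\alpha,\beta,\gamma$, and $H$ by the twelve vertex--edge entries. Both groups
are abelian. A character of $V$ consists of a $4\times3$ matrix $\lambda$,
indexed by vertices and cycles, and a row vector $\mu_e\in\fq^2$ for each
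edge $e$. Let $\lambda_e$ be the $2\times2$ submatrix on the vertices below $e$
and the cycles above $e$.

An element of $H$ consists of a row vector $h_e\in\fq^2$ for each edge. It fixes
$\lambda$ and sends $\mu_e$ to $\mu_e+h_e\lambda_e$. So for a given $\lambda$,
the number of orbits and the order of each stabilizer both equal
$\prod_e q^{2-\rk\lambda_e}$. By~\eqref{eq:little},
\begin{equation}\label{eq:rank}
k(\Pd)\,=\,\sum_\lambda\,\prod_e q^{4-2\rk\lambda_e}.
\end{equation}

Group the matrices $\lambda$ by their support $S$. If $\lambda_e$ has a zero
entry, its rank is determined by $S$. Otherwise its factor in~\eqref{eq:rank} is
$1+(q^2-1)\,\mathbf 1[\det\lambda_e=0]$. Expanding the product gives
\[
k(\Pd)\,=\,\sum_{S}q^{d(S)}\sum_{E}(q^2-1)^{|E|}\,\nu(S,E).
\]
Here $d(S)$ is a nonnegative integer depending only on $S$, and $E$ runs over
the sets of edges whose submatrices lie inside $S$. The number $\nu(S,E)$ counts
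the $\lambda$ with support $S$ such that $\det\lambda_e=0$ for all $e\in E$.

Suppose that $E$ is nonempty but does not contain all six edges. Then some
$e\in E$ shares a vertex $u$ with some $e'\notin E$. One cycle $C$ contains both
edges, and the position $(u,C)$ belongs to $\lambda_e$ and $\lambda_{e'}$ only.
The equation $\det\lambda_e=0$ determines a nonzero value for this entry, which
appears in no other equation from $E$. So
$\nu(S,E)=\nu(S,E\setminus\{e\})/t$. By induction, $\nu(S,E)=t^{|S|-|E|}$, a
polynomial in $q$.

One term remains, in which $E$ contains all six edges. Then all entries are
nonzero and $d(S)=0$. Scale the columns so that row $4$ is $(1,1,1)$. The
equations for $14$, $24$ and $34$ say that rows $1,2,3$ can be scaled uniquely
to give
\[
\begin{pmatrix}x_1&1&1\\1&x_2&1\\1&1&x_3\\1&1&1\end{pmatrix}.
\]
The other three equations read $x_1x_2=x_1x_3=x_2x_3=1$, that is,
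$x_1=x_2=x_3=\pm1$. The six scalings contribute $t^6$, so this term is
$(q^2-1)^6\,t^6\,\delta(q)$, as claimed.

The formula gives two different polynomials for odd and for even $q$. Each holds
for infinitely many $q$, so $k(\Pd)$ is not a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}(b)]
Use the linear extension
\[
1,\ 2,\ 12,\ 3,\ 13,\ 23,\ 4,\ 24,\ 34,\ 14,\ \alpha,\ \beta,\ \gamma
\]
and the following five probes, the first of which is $(j_0,w_0)$. We refer to
positions by the elements that occupy them.
\[
\begin{array}{c|l|l}
j&\text{word}&\text{separated pairs include}\\\hline
\gamma&\alpha,\ \beta,\ 12,\ 34,\ \gamma,\ 13,\ 23,\ 3
      &(12,\gamma),\ (34,\gamma),\ (3,14),\ (3,24)\\
\beta &\alpha,\ 13,\ 24&(13,\beta),\ (24,\beta)\\
\alpha&14,\ 23&(14,\alpha),\ (23,\alpha)\\
14    &12,\ 23,\ 24,\ 2&(2,13),\ (2,14),\ (2,34)\\
34    &12,\ 13,\ 1&(1,23),\ (1,24),\ (1,34)
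\end{array}
\]
In each row, every letter is preceded by all its upper bounds up to
position $j$, so the probes are compatible with $\Pd$.
Proposition~\ref{prop:probes} gives a partial order $P'$ which contains $\Pd$
and strongly embeds into the chain of size
\[
13+8+2(3+2+4+3)=45.
\]

It remains to see that $P'=\Pd$. The table lists all six non-incident
edge--cycle pairs, and eight of the twelve non-incident vertex--edge pairs. In
the other four, $(3,12)$, $(4,12)$, $(4,13)$ and $(4,23)$, the vertex comes
after the edge in the linear extension. So none of these eighteen pairs is a
relation of $P'$.

Any other new relation would force one of them by transitivity. A vertex $u$
below a vertex $v$ would be below an edge containing $v$ but not $u$. Hence
vertices have the same upper bounds in $P'$ as in $\Pd$. It follows that an
element above an edge or a cycle in $P'$ contains all of its vertices, and so is
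a cycle. Finally, if one cycle were below another, one of its edges would be
below a cycle omitting that edge. Thus $P'=\Pd$.

Cutting $\C^{N+1}$ at its top two elements gives $\C^N$, which settles all
$N\ge45$.
\end{proof}

By Remark~\ref{rmk:compare}, the case $N=59$ gives the embedding theorem
of~\cite{PS} as it is stated there.

\section{Final remarks}\label{sec:final}

\subsection{}
The use of stabilizers that are again pattern groups goes back to
Isaacs~\cite{Isa}. The recursion~\eqref{eq:rec}, cuts, strong embedding and the
poset $\Pd$ are due to Pak and Soffer~\cite{PS}. So is the device of adjoining
auxiliary elements and spending one more element to make each of them maximal.
Lemma~\ref{lem:regular} is a variant of the reductions in their Section~4, and
\eqref{eq:rank} is an instance of the count of Halasi and P\'alfy~\cite{HP} for
pattern groups of class two. Marberg~\cite{Mar} had earlier found certain
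pattern groups inside the character theory of $U_n(q)$, using crossings of set
partitions. The contributions here are the induction on stems, the construction
by probes, and the evaluation of the single non-polynomial term
in~\eqref{eq:rank}.

\subsection{}
The proof of Theorem~\ref{thm:light} does stop at $11$. Place two disjoint
$2$-chains above a $2$-chain and below another $2$-chain. For this self-dual
poset, the smallest value of the left side of~\eqref{eq:light} is $12$. The tops
of the two middle chains form an antichain which is not regular. Indeed, the
algebra $J_A$ involves three distinct lines in $\fq^2$, and no basis is adapted
to all three. This is consistent with~\cite[\S6]{PS}, where the program first
needs its fallback algorithm at $n=12$, and needs it for $3550$ poset systems at
$n=16$. We do not know how to treat those cases by hand.

\subsection{}
Probes are a truncated form of the Dushnik--Miller description of a poset as an
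intersection of linear orders~\cite{DM}. Suppose that $P$ is the intersection of
$d\ge2$ linear orders. Label $P$ by the first, and read each of the others from
the top down as a probe with $j=|P|$. Proposition~\ref{prop:probes} then
strongly embeds $P$ into a chain of size $(2d-2)|P|$. For bounded $d$ this is
linear in $|P|$.

\subsection{}
The factor $\delta(q)$ has a topological explanation. View the twelve entries of
$\lambda$ as the edges of $K_{4,3}$ and the six submatrices as square faces.
They form a closed surface of Euler characteristic $7-12+6=1$, the real
projective plane. The last term in the proof of Theorem~\ref{thm:nonpoly} counts
homomorphisms from its fundamental group $\mathbb Z/2$ to $\fq^\times$.

\subsection{}
Theorems~\ref{thm:nonpoly} and~\ref{thm:embed} show that $k(U_{45}(q))$ has the
non-polynomial summand $(q-1)^{32}k(\Pd)$. This does not disprove
Conjecture~\ref{conj:higman}, since the dependence on the characteristic might
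cancel against other summands. We do not claim that $45$ is optimal.

\end{document}
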